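\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\begin{trivlist}\item[]{\it Proof.}}
{\hfill$\square$\end{trivlist}}

\def\adj{\mathop{\mathrm{adj}}}
\def\sgn{\mathop{\mathrm{sgn}}}
\def\Tr{\mathop{\mathrm{Tr}}}
\def\sy{{\mathbf{s}}}
\def\al{{\mathbf{a}}}
\def\cM{{\mathcal{M}}}
\def\cD{{\mathcal{D}}}
\def\cB{{\mathcal{B}}}
\def\cH{{\mathcal{H}}}

\begin{document}

\title{Generators for semi-invariants of\\ any number of three by three matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A minimal generating system of the algebra of $SL_3\times SL_3$-invariants of $m$-tuples of $3\times3$ matrices is given explicitly for every $m$, in characteristic zero or at least $13$. Its highest degree is $9$ for $3\le m\le7$ and $12$ for $m\ge8$. New lower bounds are obtained for larger matrices.
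\end{abstract}

\section{Introduction}\label{sec:intro}

Let $K$ be an infinite field and $M_n(K)$ the space of $n\times n$ matrices over $K$. The group $SL_n(K)\times SL_n(K)$ acts on $M_n(K)^m$, the pair $(g,h)$ sending each component $A_i$ to $gA_ih^{-1}$. Its polynomial invariants form the algebra $R_{n,m}(K)$ of matrix semi-invariants. By \cite{dw}, \cite{dz}, \cite{svdb} this algebra lives in degrees divisible by $n$, and its component $R^{(k)}_{n,m}$ of degree $kn$ is spanned by the functions
\begin{equation}\label{eq:span}
\det(X_1\otimes A_1+\cdots+X_m\otimes A_m),\qquad X_i\in M_k(K).
\end{equation}
Write $\beta_{n,m}$ for the highest degree in a minimal homogeneous generating system.

Such systems are known for $n\le2$ (see \cite{d22}), for $m\le2$, and for $n=m=3$. The last case is our starting point. Domokos \cite{d33} and Domokos and Drensky \cite{dd} proved that $R_{3,3}(K)$ is a free module with basis $1,q$ over a polynomial algebra in eleven variables. These variables are the ten coefficients of $\det(t_1A_1+t_2A_2+t_3A_3)$ and an invariant $h$ of degree $6$, and $q$ has degree $9$. In \cite{dd} the defining relation is computed as well.

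For $n=3$ and $m\ge4$ only degree bounds have been available. In characteristic zero Makam \cite{makam} showed that $\beta_{3,4}\le44$ and that $\beta_{3,m}\le309$ for all $m$. Derksen and Makam proved $\beta_{n,m}\le n^6$ in characteristic zero \cite{dm} and in characteristic $p>2n^6+n^2$ \cite{dmweyl}. In the other direction, $\beta_{n,m}\ge n^2$ for $m\ge n^2$ by \cite{makam}. In all the cases listed above the invariants of degree at most $n^2$ generate.

In this paper we find a minimal generating system of $R_{3,m}(K)$ for every $m$. To describe it we use the action of $GL_m(K)$ by linear substitutions of $A_1,\ldots,A_m$. A {\it highest weight vector} of weight $\lambda$ is a non-zero invariant of multidegree $\lambda$ that does not change when a multiple of $A_i$ is added to $A_j$, $i<j$. We shall need ten of them. Put
\[
F_{(3)}=\det(A_1),\qquad F_{(2^3)}=H,\qquad F_{(3^3)}=Q,
\]
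where $H$ and $Q$ are the highest weight vectors obtained from $h$ and $q$ in \cite[Section 2]{dd}. Besides their weights, we use only the value $H(E_{11},E_{22},E_{33})=1/12$ on matrix units, which is immediate from the formula given there. For $k=2,3$ put
\[
F_{(k+1,1^{2k-1})}=\det(A_1)^k\sum_{\sigma}\sgn(\sigma)\Tr\bigl(A_1^{-1}A_{\sigma(2)}\cdots A_1^{-1}A_{\sigma(2k)}\bigr),
\]
where $\sigma$ permutes $\{2,\ldots,2k\}$; these turn out to be polynomials. Writing the adjugate of $sA_1+tA_2$ as $s^2B_1+stB_2+t^2B_3$, put
\[
F_{(3^2,1^3)}=\sum_{\pi,\sigma}\sgn(\pi)\sgn(\sigma)\Tr\bigl(B_{\pi(1)}A_{\sigma(3)}B_{\pi(2)}A_{\sigma(4)}B_{\pi(3)}A_{\sigma(5)}\bigr),
\]
where $\pi$ permutes $\{1,2,3\}$ and $\sigma$ permutes $\{3,4,5\}$. Finally, identify $\bigwedge^9M_3(K)$ with $K$, and let $\tau_j$ be the endomorphism of $\bigwedge^jM_3(K)$ that sends $E_{r_1s_1}\wedge\cdots\wedge E_{r_js_j}$ to $\sum_{\sigma\in S_j}E_{r_{\sigma(1)}s_1}\wedge\cdots\wedge E_{r_{\sigma(j)}s_j}$. Put
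\begin{eqnarray*}
F_{(2^j,1^{9-2j})}&=&A_1\wedge\cdots\wedge A_{9-j}\wedge\tau_j(A_1\wedge\cdots\wedge A_j),\qquad j=0,2,3,\\
F_{(3^2,1^6)}&=&A_1\wedge\cdots\wedge A_8\wedge A_2\adj(A_1)A_2.
\end{eqnarray*}

In Section~\ref{sec:zero} we prove that in characteristic zero these ten invariants and their polarizations generate $R_{3,m}(K)$, and that none of them can be omitted (Theorem~\ref{thm:zero}). Thus the optimal bound valid for all $m$ is $12$, and the only generators of degree above $9$ come from $F_{(3^2,1^6)}$. We also find the relations of degree at most $9$. The proof uses the description of multilinear invariants by bipartite graphs, and the reduction to graphs with a double edge due to Ivanyos, Qiao and Subrahmanyam \cite{iqs}. We combine this reduction with an identity for the symmetric group (Lemma~\ref{lem:identity}) and an induction that starts in degree $9$.

In Section~\ref{sec:positive} the result is extended to characteristic $p\ge13$, and the degree bound to $p\ge11$ (Theorem~\ref{thm:positive}). In Section~\ref{sec:larger} we show that generation in degree $n^2$ fails for every $n\ge3$, and that for large $n$ it fails by a constant factor (Theorem~\ref{thm:larger}). We do not determine the relations of degree $12$ and higher, so a complete presentation remains known only for $m\le3$.

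\section{Characteristic zero}\label{sec:zero}

In this section $\mathrm{char}(K)=0$. Everything is defined over $\mathbb Q$, so we may change the base field when convenient. Set $R=R_{3,m}(K)$, and let $R_+$ be its ideal of elements without constant term. The elements of $R_+^2$ are called {\it decomposable}.

Denote by $V_\lambda$ and $[\lambda]$ the irreducible $GL_m(K)$-module and the Specht module labeled by the partition $\lambda$. Substituting zero for all but the first $m'$ matrices maps $R$ onto $R_{3,m'}(K)$, and annihilates exactly those $V_\lambda$ for which $\lambda$ has more than $m'$ rows. Hence we may assume that $m$ is large, and we may test $V_\lambda$ with as many matrices as $\lambda$ has rows. Write $c(\lambda)$ for the sum of the contents $j-i$ of the boxes $(i,j)$ of $\lambda$. The sum of all transpositions acts on $[\lambda]$ as the scalar $c(\lambda)$. For this and other standard facts on symmetric groups see \cite{jk}.

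Put $N=3k$, and let $W_k\cong[k^3]$ be the space of multilinear $SL_3(K)$-invariants of $N$ vectors in $K^3$. It is spanned by the {\it bracket monomials}, the products of $k$ determinants $|u_iu_ju_l|$. The substitution $A_i=u_iv_i^T$ identifies the space of multilinear semi-invariants of $A_1,\ldots,A_N$ with
\[
\cM_k=W_k\otimes W_k.
\]
Permuting the matrices corresponds to the diagonal action of $S_N$. Let $\cD_k\subseteq\cM_k$ be the subspace of decomposable elements. By Schur--Weyl duality, the multiplicities of $V_\lambda$ in $R^{(k)}$ and in $R_+/R_+^2$ are those of $[\lambda]$ in $\cM_k$ and in $\cM_k/\cD_k$, where $|\lambda|=N$.

\begin{proposition}\label{prop:low}
The $F_\lambda$ with $|\lambda|\le9$ are highest weight vectors. We have $R^{(1)}=V_{(3)}$ and $R^{(2)}=S^2(V_{(3)})\oplus V_{(2^3)}\oplus V_{(3,1^3)}$. The kernel of the multiplication map
\begin{equation}\label{eq:mult}
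S^3(V_{(3)})\oplus(V_{(3)}\otimes V_{(2^3)})\oplus(V_{(3)}\otimes V_{(3,1^3)})\longrightarrow R^{(3)}
\end{equation}
is isomorphic to $V_{(5,1^4)}$. The six $F_\lambda$ with $|\lambda|=9$ generate a direct complement of its image.
\end{proposition}

\begin{proof}
The constituents with at most three rows are given by the description of $R_{3,3}(K)$ recalled in Section~\ref{sec:intro}. They form $S^2(V_{(3)})\oplus V_{(2^3)}$ in degree $6$, and $S^3(V_{(3)})\oplus V_{(5,2^2)}\oplus V_{(3^3)}$ in degree $9$. The map (\ref{eq:mult}) is injective on such constituents. Recall that
\[
S^2(V_{(3)})=V_{(6)}\oplus V_{(4,2)},\qquad
S^3(V_{(3)})=V_{(9)}\oplus V_{(7,2)}\oplus V_{(6,3)}\oplus V_{(5,2^2)}\oplus V_{(4^2,1)}.
\]
The module $\cM_2\cong[3^2]\otimes[3^2]$ has dimension $25$, and its constituents have at most four rows. Those with at most three rows account for dimension $15$. Since $\dim[3,1^3]=10$ and $\dim[2^2,1^2]=9$, the rest is $[3,1^3]$. This gives $R^{(2)}$.

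Let $w$ be a highest weight vector of weight $(k+1,1^{2k-1})$, where $k=2$ or $3$. Then $w=\det(A_1)^kw(I,A_1^{-1}A_2,\ldots,A_1^{-1}A_{2k})$, and $w(I,\ldots)$ is an invariant alternating $(2k-1)$-form on $\mathfrak{sl}_3$. Such a form is unique up to a scalar. So $F_{(k+1,1^{2k-1})}$ is a polynomial highest weight vector as soon as this weight occurs in $R$. In particular this holds for $F_{(3,1^3)}$. If $A_i=C_i\oplus\ell_i$ is block diagonal, with $C_i\in M_2(K)$ and $\ell_i\in K$, its definition gives
\begin{equation}\label{eq:block}
F_{(3,1^3)}=\pm3\,\ell_1^2\;C_1\wedge C_2\wedge C_3\wedge C_4.
\end{equation}

By Pieri's rule, the constituents with more than three rows on the left of (\ref{eq:mult}) are labeled by
\[
(4,2^2,1),\ (3,2^3);\qquad(6,1^3),\ (5,2,1^2),\ (4,3,1^2);\qquad(5,1^4),\ (4,2,1^3),\ (3^2,1^3),
\]
each occurring once. We treat these three groups in turn, and show that all except $(5,1^4)$ have non-zero image. Write $A(t)=\sum t_iA_i$, $f(t)=\det A(t)$ and $\partial_i=\partial/\partial t_i$.

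(a) Let $m=4$. The function $H(A(a),A(b),A(c))$ is a quadratic form in $a\wedge b\wedge c$, so it can be viewed as an operator $\sum h_{ij}\partial_i\partial_j$. Here $h_{ij}$ has multidegree $(2,2,2,2)-e_i-e_j$. The image of $V_{(3,2^3)}$ is spanned by the coefficients of $\sum h_{ij}\partial_i\partial_jf$. The image of $V_{(4,2^2,1)}$ is spanned by the coefficients of the vector field $\sum h_{ij}(\partial_if)\partial_j$, taken modulo multiples of the Euler field $\sum t_i\partial_i$.

Evaluate at $(E_{11},E_{22},E_{33},E_{12}+E_{23}+E_{31})$, where $f=t_1t_2t_3+t_4^3$. Diagonal elements of $SL_3\times SL_3$ can multiply the first three matrices by any scalars with product $1$, while fixing the fourth. Hence $h_{ij}=0$ unless $i=j=4$, and $h_{44}=1/12$. The two expressions become $t_4/2$ and $t_4^2\partial_4/4$, so both images are non-zero.

(b) Let $m=4$. Then $F_{(3,1^3)}(A(t),A(a),A(b),A(c))=g(t)\det(t,a,b,c)$ for a quadratic form $g$. The three modules correspond to the three components of $g\otimes f$. Take
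\[
A(t)=\begin{pmatrix}t_2&t_3\\t_4&t_1+t_2\end{pmatrix}\oplus t_1
\]
and restrict $g$ and $f$ to $t_3=t_4=0$. By (\ref{eq:block}) we get a non-zero multiple of $t_1^2$, and $f=t_1t_2(t_1+t_2)$. The three components are now the transvectants of these binary forms. They are non-zero multiples of $t_1^{2-j}\partial_2^jf\ne0$, $j=0,1,2$.

(c) Let $m=5$. There is a unique quadratic vector field $v=\sum v_i\partial_i$ of divergence zero such that
\begin{equation}\label{eq:field}
F_{(3,1^3)}(A(t),A(a),A(b),A(c))=\det(v(t),t,a,b,c).
\end{equation}
Put $\Gamma(s,t)=\sum v_i(s)\,\partial_if(t)$. The coefficients of $\Gamma(t,t)$ span the image of $V_{(5,1^4)}$. Those of the skew part of $\Gamma$ span the image of $V_{(4,2,1^3)}$, and those of the symmetric part span the image of $V_{(5,1^4)}\oplus V_{(3^2,1^3)}$.

Take $A(t)=C(t)\oplus t_5$, where $C(t)$ is the $2\times2$ matrix with entries $t_1,\ldots,t_4$. Let $\kappa(t)=\det C(t)$, and let $\kappa(s,t)$ be the symmetric bilinear form with $\kappa(t,t)=\kappa(t)$. Then $f=t_5\kappa(t)$, and (\ref{eq:block}) shows that up to a non-zero factor
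\[
v=t_5^2\partial_5-\tfrac13t_5\textstyle\sum t_i\partial_i,\qquad
\Gamma(s,t)=\tfrac23s_5\bigl(s_5\kappa(t)-t_5\kappa(s,t)\bigr).
\]
Here $\Gamma(t,t)=0$, but $\Gamma$ is neither symmetric nor skew. So $V_{(4,2,1^3)}$ and $V_{(3^2,1^3)}$ have non-zero images. Note that the latter image does not vanish on block diagonal tuples.

Next we decompose $\cM_3=[3^3]\otimes[3^3]$, which has dimension $1764$. As $(3^3)$ is self-conjugate, conjugate partitions have the same multiplicity. The constituents with at most three rows or at most three columns are therefore known, and their total dimension is $842$. Let $a,b,c,e$ be the multiplicities of $(6,1^3)$, $(5,2,1^2)$, $(4,3,1^2)$, $(5,1^4)$. Up to conjugation these are all the remaining partitions, so
\[
2(56a+189b+216c)+70e=922.
\]
Reduction modulo $7$ gives $c=1$, and then $8a+27b+5e=35$. Since $b\ge1$ by (b), we get $a=b=1$ and $e=0$. Thus $\cM_3=[3^3]\oplus X\oplus(X\otimes\sgn)$, where
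\begin{equation}\label{eq:nine}
X=[9]+[7,2]+[6,3]+2[5,2^2]+[4^2,1]+[6,1^3]+[5,2,1^2]+[4,3,1^2].
\end{equation}
It follows that the kernel of (\ref{eq:mult}) is $V_{(5,1^4)}$. The cokernel is the sum of six modules, labeled by $(3^3)$, $(3^2,1^3)$, $(4,1^5)$, $(2^3,1^3)$, $(2^2,1^5)$, $(1^9)$. Only $(3^2,1^3)$ occurs in the image as well.

We have already dealt with $F_{(3^3)}$ and $F_{(4,1^5)}$. The function $F_{(2^j,1^{9-2j})}$ is clearly invariant under the required substitutions. It is non-zero because $\xi\wedge\tau_j(\xi)\ne0$ for $\xi=E_{11}\wedge\cdots\wedge E_{jj}$.

Finally, $F_{(3^2,1^3)}$ is $SL_2$-invariant in $A_1,A_2$ and alternating in $A_3,A_4,A_5$. To study it we may assume by density that $A_1,A_2$ are diagonal. Let $b$ be the $3\times3$ matrix formed by the diagonals of $B_1,B_2,B_3$. Then $F_{(3^2,1^3)}$ equals
\[
\det(b)\sum_{\pi,\sigma}\sgn(\pi)\sgn(\sigma)\,
(A_{\sigma(3)})_{\pi(1)\pi(2)}(A_{\sigma(4)})_{\pi(2)\pi(3)}(A_{\sigma(5)})_{\pi(3)\pi(1)}.
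\]
This does not involve the diagonal entries of $A_3,A_4,A_5$. It is non-zero at $(I,A_2,E_{12},E_{23},E_{31})$ when $A_2$ has distinct eigenvalues. So it is a highest weight vector. A general block diagonal pair can be diagonalized within the blocks, so the formula also shows that it vanishes on block diagonal tuples. Hence the module it generates differs from the one found in (c).
\end{proof}

We turn to higher degrees. For a set $I$ of indices let $\sy_I$ and $\al_I$ be the idempotents that symmetrize and antisymmetrize over $I$. If $|I|=3$ and $k\ge2$, the elements of $\al_IW_k\otimes\al_IW_k$ are divisible by a cubic invariant, so they lie in $\cD_k$. Put
\[
z=\sum_{i<j}(ij)\otimes(ij).
\]
This operator acts as $c(\lambda)$ on the $[\lambda]$-isotypic component of a tensor product of two modules over the symmetric group.

\begin{lemma}\label{lem:identity}
On $\cM_k$ we have
\[
\sum_{|I|=3}(\sy_I\otimes\sy_I-\al_I\otimes\al_I)=\frac{k-3}{18}\bigl(N(N-4)+4z\bigr).
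\]
\end{lemma}

\begin{proof}
Let $T_I$ be the sum of the three transpositions on $I$, and $Z_I$ the sum of the three even permutations. Then
\[
\sy_I\otimes\sy_I-\al_I\otimes\al_I=\tfrac1{18}(T_I\otimes Z_I+Z_I\otimes T_I).
\]
The diagram $(k^3)$ has only one removable box, and its content is $k-3$. Hence $\sum_{l\ne i}(il)$ acts on $W_k$ as $k-3$ for every $i$. Since $Z_{\{i,j,l\}}=1+(ij)((il)+(jl))$, we get
\[
\sum_{l\ne i,j}Z_{\{i,j,l\}}=N-4+2(k-3)(ij).
\]
Also $\sum_{i<j}(ij)$ acts on $W_k$ as $N(k-3)/2$. Therefore
\[
\sum_IT_I\otimes Z_I=(k-3)\bigl(N(N-4)/2+2z\bigr),
\]
and the same holds with the factors interchanged.
\end{proof}

Write $A\times B=\adj(A+B)-\adj(A)-\adj(B)$. For distinct indices $i,j,l,r$ and matrices $A_s=u_sv_s^T$ one has
\[
A_r(A_i\times A_j)A_l=|u_iu_ju_l|\,|v_iv_jv_r|\;u_rv_l^T.
\]
Substituting this matrix for one of the arguments gives a linear map
\begin{equation}\label{eq:subst}
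\varphi:\cM_{k-1}\longrightarrow\cM_k\quad\mbox{with image}\quad\al_{ijl}W_k\otimes\al_{ijr}W_k.
\end{equation}
It takes products to products, so $\varphi(\cD_{k-1})\subseteq\cD_k$. It commutes with $\sy_I\otimes\sy_I$ when $I$ is disjoint from $\{i,j,l,r\}$.

In the next lemma the sums run over $i\ne j$ and $l,r\notin\{i,j\}$, and $l=r$ is allowed. Part (i) is essentially the case $n=3$ of the reduction in \cite{iqs}. We prove it because the argument is needed again in part (ii) and in Section~\ref{sec:positive}.

\begin{lemma}\label{lem:double}
{\rm(i)} If $k\ge4$, then $\cM_k=\cD_k+\sum\al_{ijl}W_k\otimes\al_{ijr}W_k$.

{\rm(ii)} If $\mu=(4,4,1)$ or $\mu=(5,5,2)$, then $[\mu]\otimes[\mu]=\sum\al_{ijl}[\mu]\otimes\al_{ijr}[\mu]$.
\end{lemma}

\begin{proof}
In case (i) put $\mu=(k^3)$. The module $[\mu]$ is spanned by the polytabloids $e_T$, each alternating in every column of its tableau $T$. For $W_k$ these are the bracket monomials. To $x=e_T\otimes e_{T'}$ attach a bipartite graph. Its vertices are the columns of $T$ and of $T'$, and the edge $i$ joins the two columns containing $i$. Put
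\[
\cB=\sum_{i<j}\al_{ij}[\mu]\otimes\al_{ij}[\mu],
\]
a submodule for the diagonal action. If the graph has a double edge, then $x\in\cB$. If the edges $i$ and $j$ have a common vertex, then $x+(ij)x=2(\al_{ij}\otimes\al_{ij})x\in\cB$. Consequently, modulo $\cB$ the element $x$ is alternating in the edges of each connected component.

(i) If the graph is disconnected, then $x\in\cD_k$. Otherwise $x$ is alternating modulo $\cB$ in all $N\ge12$ matrices. Its alternating sum over ten of them vanishes, as $\dim M_3(K)=9$. Hence $10!\,x\in\cB$. It remains to observe that $\al_{ij}W_k\subseteq\sum_l\al_{ijl}W_k$. This follows from the Pl\"ucker relation
\[
|u_iab|\,|u_jcd|-|u_jab|\,|u_icd|=|u_iu_jb|\,|acd|+|u_iau_j|\,|bcd|.
\]

(ii) Let $t=|\mu|$, and suppose that the graph has no double edge. All vertices have degree at least $2$, so every component has at least four edges. A component containing a vertex of degree $3$ has more than four. As $t\le12$, there are at most two components. So the class of $x$ modulo $\cB$ generates a quotient of a module induced from the sign character of some $S_a\times S_{t-a}$. The constituents of this induced module have at most two columns. Now the operator
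\[
4\sum_{i<j}\al_{ij}\otimes\al_{ij}=\binom t2-2c(\mu)+z
\]
has image in $\cB$. The right-hand side is $24+z$ for $t=9$ and $42+z$ for $t=12$. Its values on the two-column partitions are, respectively,
\[
-12,\ -3,\ 4,\ 9,\ 12\qquad\mbox{and}\qquad-24,\ -12,\ -2,\ 6,\ 12,\ 16,\ 18.
\]
So it acts invertibly on the induced module, and $x\in\cB$.

As an $S_{t-2}$-module, $\al_{ij}[\mu]$ is the sum of the $[\gamma]$ with $\gamma$ obtained from $\mu$ by removing two boxes in different rows. On $[\gamma]$ the operator
\[
3\sum_l\al_{ijl}=\sum_l\bigl(1-(il)-(jl)\bigr)\al_{ij}
\]
acts as $t-3-c(\mu)+c(\gamma)$. This number is $1$ or $6$ for $t=9$, and $2$ or $7$ for $t=12$. Therefore $\al_{ij}[\mu]=\sum_l\al_{ijl}[\mu]$.
\end{proof}

\begin{lemma}\label{lem:sym}
If $k\in\{3,4,5\}$ and $|I|=3$, then $\sy_IW_k\otimes\sy_IW_k\subseteq\cD_k$.
\end{lemma}

\begin{proof}
For $k=3$, Lemma~\ref{lem:identity} says that $\sum\sy_I\otimes\sy_I=\sum\al_I\otimes\al_I$, and the image of the right-hand side lies in $\cD_3$. Over $\mathbb Q$ each $\sy_I\otimes\sy_I$ is an orthogonal projection for an invariant positive definite form. So the image of their sum contains the image of each of them.

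Let $k=4$ or $5$. As a module over the symmetric group of the complement of $I$, the space $\sy_IW_k$ is $[k,k,k-3]$. By Lemma~\ref{lem:double}(ii), $\sy_IW_k\otimes\sy_IW_k$ is the sum of the spaces
\[
(\sy_I\otimes\sy_I)(\al_{ijl}W_k\otimes\al_{ijr}W_k),\qquad i,j,l,r\notin I.
\]
If $l=r$, this space lies in $\cD_k$. If $l\ne r$, it equals $\varphi(\sy_IW_{k-1}\otimes\sy_IW_{k-1})$ by (\ref{eq:subst}), so it lies in $\cD_k$ by induction.
\end{proof}

Lemmas~\ref{lem:identity} and~\ref{lem:sym} together show that
\begin{equation}\label{eq:key}
24+z\ \mbox{ annihilates }\ \cM_4/\cD_4,\qquad165+4z\ \mbox{ annihilates }\ \cM_5/\cD_5.
\end{equation}
The eigenvalues of $z$ are integers, so $\cM_5=\cD_5$. By Lemma~\ref{lem:double}(i) and (\ref{eq:subst}), the equality $\cM_{k-1}=\cD_{k-1}$ implies $\cM_k=\cD_k$ for $k\ge6$. Thus there are no generators of degree above $12$.

A constituent $[\lambda]$ of $\cM_4/\cD_4$ must have $c(\lambda)=-24$. If $\lambda$ has $r$ rows and $\rho$ is what remains after deleting the first column, then
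\begin{equation}\label{eq:content}
c(\lambda)=12-\binom{r+1}2+c(\rho).
\end{equation}
For $r\le5$ we have $c(\lambda)\ge c(3^2,2^3)=-12$. For $r=6,7,8,9$ we need $c(\rho)=-15,-8,0,9$, respectively, and $r\ge10$ does not occur. The only solutions are $\lambda=(2^6)$ and $\lambda=(3^2,1^6)$. To examine them, recall that by Cauchy's formula the multiplicity of $V_\lambda$ in $R$ is the dimension of the space of $SL_3\times SL_3$-invariants in the Schur module $S_\lambda(E)$, where $E=M_3(K)^*$.

{\it The partition $(2^6)$.} Up to a power of the determinant, $S_{(2^6)}(E)$ is dual to $S_{(2^3)}(E)$. So $V_{(2^6)}$ occurs exactly once in $R$. We show that it is decomposable.

For $I=\{i<j<l\}$ write $A_I=A_i\wedge A_j\wedge A_l$. Since $H$ has highest weight $(2^3)$, there is an invariant symmetric bilinear form $\cH$ on $\bigwedge^3M_3(K)$ with $H=\cH(A_{\{1,2,3\}},A_{\{1,2,3\}})$. Put
\[
\Theta=\sum_{I,J}\varepsilon_I\varepsilon_J\,\cH(A_I,A_J)\,\cH(A_{I'},A_{J'})\in R_+^2.
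\]
Here $I,J$ run over the $3$-subsets of $\{1,\ldots,6\}$, a prime denotes the complement, and $\varepsilon_I$ is the sign of the permutation $(I,I')$. This is the contraction of two copies of $\cH$ by means of the wedge pairing on $\bigwedge^3K^6$. Hence $GL_6(K)$ acts on $\Theta$ by the square of the determinant.

Evaluate $\Theta$ on a basis of the space $U$ of symmetric matrices. Under $A\mapsto gAg^T$, $g\in SL_3(K)$, we have $\bigwedge^3U=L\oplus L^*$, where $L$ is irreducible of dimension $10$ and not self-dual. Both $\cH$ and the wedge pairing therefore vanish on $L\times L$ and on $L^*\times L^*$. On $L\times L^*$ the former is $\alpha$ times the latter, for a scalar $\alpha$. We have $\alpha\ne0$ because $H(E_{11},E_{22},E_{33})\ne0$. So $\Theta=\pm20\alpha^2\ne0$, and $\Theta$ generates $V_{(2^6)}$.

{\it The partition $(3^2,1^6)$.} Adding a multiple of $A_1$ to $A_2$ changes $A_2\adj(A_1)A_2$ by a linear combination of $A_1$ and $A_2$. For $A_1=I$ and general $A_2$, this matrix is not in their span. Hence $F_{(3^2,1^6)}$ is a highest weight vector.

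The module $S_{(3^2,1^6)}(E)$ is a summand of $S_{(2^2)}(E)\otimes\bigwedge^8E$. The dimension of the space of invariants in the latter is the multiplicity of $[2^2]$ in $[2,1^2]\otimes[2,1^2]$, which is $1$. So $V_{(3^2,1^6)}$ occurs exactly once in $R$. We show that it is not decomposable.

By Pieri's rule it could lie in $R^{(1)}R^{(3)}$ only if $V_{(3,1^6)}$ occurred in $R^{(3)}$, and this is excluded by (\ref{eq:nine}). As the partition has eight rows, it could lie in $R^{(2)}R^{(2)}$ only by lying in $V_{(3,1^3)}V_{(3,1^3)}$. Consider the automorphism of $R$ that transposes all the matrices. It commutes with $GL_m(K)$, so it acts by a sign on $V_{(3,1^3)}$ and fixes $V_{(3,1^3)}V_{(3,1^3)}$ pointwise. But it sends $F_{(3^2,1^6)}$ to its negative, since transposition has determinant $-1$ on $M_3(K)$.

Together with Proposition~\ref{prop:low}, this establishes our main result.

\begin{theorem}\label{thm:zero}
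Let $\mathrm{char}(K)=0$. For each partition $\lambda$ with at most $m$ rows in the table
\[
\begin{tabular}{c|l}
{\rm degree}&$\lambda$\\ \hline
$3$&$(3)$\\
$6$&$(2^3),\ (3,1^3)$\\
$9$&$(3^3),\ (3^2,1^3),\ (4,1^5),\ (2^3,1^3),\ (2^2,1^5),\ (1^9)$\\
$12$&$(3^2,1^6)$
\end{tabular}
\]
choose a basis of the irreducible $GL_m(K)$-module generated by $F_\lambda$. These bases together form a minimal generating system of $R_{3,m}(K)$. In particular, $\beta_{3,m}=9$ for $3\le m\le7$, and $\beta_{3,m}=12$ for $m\ge8$. There are no relations of degree less than $9$, and the relations of degree $9$ form a module isomorphic to $V_{(5,1^4)}$.
\end{theorem}

\begin{remark}{\rm
(i) For $m=3,4,5,6$ the number of generators is $12$, $60$, $380$, $2127$. For $m=3$ we get back the generators of \cite{d33} and \cite{dd}. For $m=4,5,6$ the numbers of generators and relations in degrees up to $9$ agree with the Hilbert series computed in \cite{makam}.

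(ii) The relations of degree $9$ appear first for $m=5$. They are the coefficients of the identity $\sum v_i\,\partial_if=0$, with $v$ defined by (\ref{eq:field}). In other words, the cubic form $\det(\sum t_iA_i)$ is a first integral of the vector field $v$.}
\end{remark}

\section{Positive characteristic}\label{sec:positive}

The assertion that $z$ has integer eigenvalues is of no use modulo $p$. We replace it by a direct analysis of the tensors allowed by Lemma~\ref{lem:sym}.

\begin{theorem}\label{thm:positive}
Let $K$ be an infinite field of characteristic $p\ge11$. Then $R_{3,m}(K)$ is generated in degree at most $12$ for every $m$. If $p\ge13$, then all the assertions of Theorem~\ref{thm:zero} hold over $K$.
\end{theorem}

\begin{proof}
The space $W_k$ is still spanned by the bracket monomials, and its dimension does not depend on $K$, see \cite{dcp}. Expand (\ref{eq:span}) as a polynomial in the entries of the $X_i$. No exponent exceeds $3$, so each coefficient is a specialization of an element of $\cM_k$, divided by a product of factorials of numbers at most $3$. Hence $\cM_k=\cD_k$ implies $R^{(k)}\subseteq R_+^2$. In degrees less than $p$, polynomial $GL_m(K)$-modules and modules over the symmetric group are semisimple, and they decompose as in characteristic zero.

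The $F_\lambda$ have $p$-integral coefficients. The reduction of $F_{(4,1^5)}$ is non-zero, since its value at $(I,E_{11},E_{12},E_{22},E_{23},E_{31})$ is $5$. The description of $R_{3,3}(K)$ holds over $K$ by \cite{dd}, and the other non-zero constants in the proof of Proposition~\ref{prop:low} involve only the primes $2$ and $3$. So that proposition remains true.

In particular, $\dim\cD_3$ is the same as over $\mathbb Q$. The $\mathbb Z_{(p)}$-span of the elements with disconnected graph is therefore a direct summand of the $\mathbb Z_{(p)}$-form of $\cM_3$. Consequently the case $k=3$ of Lemma~\ref{lem:sym} passes from $\mathbb Q$ to $K$.

Lemma~\ref{lem:identity} is an identity over $\mathbb Z[1/6]$. The proof of Lemma~\ref{lem:double} requires only that $10!$ and the listed eigenvalues be invertible, and they are. For $k\le5$ all hook lengths of $(k^3)$ and $(k,k,k-3)$ are less than $p$, so these Specht modules stay irreducible and lie in blocks of defect zero. Thus Lemma~\ref{lem:sym} and (\ref{eq:key}) hold over $K$.

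Let $k=4$ or $5$, and take a linear form on $\cM_k$ that vanishes on $\cD_k$. The central idempotent $e$ of $[k^3]$ is $p$-integral. Composing with $e\otimes e$ extends our form to all multilinear functions of $N$ matrices. We obtain an $SL_3\times SL_3$-invariant tensor $\Phi\in M_3(K)^{\otimes N}$. It is annihilated by every $\sy_I\otimes\sy_I$ with $|I|=3$, and by the operator in (\ref{eq:key}).

Call the positions $x=(r,s)$ of a $3\times3$ matrix {\it cells}. Write $\Phi=\sum\Phi_d$, where $d=(d_x)$ and $\Phi_d$ collects the tensor products of matrix units in which $E_x$ occurs $d_x$ times. If $\Phi_d\ne0$, then all row and column sums of $d$ equal $k$, by invariance under the diagonal matrices. Moreover all $d_x\le2$. Indeed, the coefficient of a product with the same matrix unit in the three places of $I$ is not changed by $\sy_I\otimes\sy_I$, so it is zero.

For distinct cells $x,y$ let $\delta_{yx}$ be the derivation that replaces $E_x$ by $E_y$. These are root vectors of $\mathfrak{gl}(M_3(K))$, so $[\delta_{wy},\delta_{yx}]=\delta_{wx}$ for $w\ne x$. Suppose that $x=(r,s)$ and $y=(r',s)$ are in the same column. Invariance gives $\sum_{s'}\delta_{(r',s'),(r,s')}\Phi=0$. Comparing components, we get
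\begin{equation}\label{eq:rule}
\delta_{yx}\Phi_d=0\quad\mbox{provided that}\quad\Phi_{d'}=\Phi_{d''}=0.
\end{equation}
Here $d'$ and $d''$ arise from $d$ by moving one unit from $x$ to $y$, and then one unit from row $r'$ to row $r$ in one of the other two columns. The analogous rule holds for two cells in the same row. In particular, $\delta_{yx}\Phi_d=0$ whenever $x$ and $y$ share a row or column and $d_y=2$.

On tensors of type $d$ we have $z=\sum_x\binom{d_x}2+\sum_{\{x,y\}}z_{xy}$, where $z_{xy}$ is the sum of the transpositions exchanging a factor $E_x$ with a factor $E_y$. Since $z_{xy}=\delta_{xy}\delta_{yx}-d_x$, the equality $\delta_{yx}\Phi_d=0$ implies $z_{xy}\Phi_d=-d_x\Phi_d$.

Let $k=5$. Then $d$ has three entries $1$, placed as in a permutation matrix, and six entries $2$. The latter six cells are connected through rows and columns. Taking commutators, we get $\delta_{yx}\Phi_d=0$ for all $x\ne y$ with $d_y=2$. Hence
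\[
z\Phi_d=(6-15\cdot2-18+z')\Phi_d=(-42+z')\Phi_d,
\]
where $z'$ is the sum of the three transpositions of the factors occurring once. The eigenvalues of $z'$ are $3,0,-3$, so $165+4(-42+z')$ has eigenvalues $9,-3,-15$. Now (\ref{eq:key}) forces $\Phi_d=0$. Therefore $\cM_5=\cD_5$, and $\cM_k=\cD_k$ for all $k\ge5$ as before. This proves the first assertion.

Let $k=4$ and $p\ge13$, and take $\Phi\ne0$ in the $[\lambda]$-isotypic component. Choose $d$ with $\Phi_d\ne0$ and with as many zero entries as possible. Up to permutations of rows and columns, $d$ is one of
\[
\begin{pmatrix}0&2&2\\2&0&2\\2&2&0\end{pmatrix},\qquad
\begin{pmatrix}0&2&2\\2&1&1\\2&1&1\end{pmatrix},\qquad
\begin{pmatrix}2&1&1\\1&2&1\\1&1&2\end{pmatrix}.
\]
Order the cells so that the $d_x$ are non-increasing. In the first case all the $\delta_{yx}$ with $d_y=2$ annihilate $\Phi_d$. So $\Phi_d$ is a highest weight vector for $GL(M_3(K))$, and $\lambda=(2^6)$.

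In the other two cases, let $x,y$ share a row or column, with $d_x=d_y=1$. Then $d'$ and $d''$ have more zeros than $d$, so (\ref{eq:rule}) applies. Taking commutators, we get $\delta_{yx}\Phi_d=0$ whenever $d_x=1$ and $d_y\ge1$. Applying raising operators among the cells with $d_x=2$, we therefore reach a highest weight vector whose weight still ends in the entries $1$ of $d$. This weight is $\lambda$, so $\lambda$ has eight or nine rows. By (\ref{eq:content}), $24+c(\lambda)$ equals $c(\rho)$ with $|\rho|=4$, or $c(\rho)-9$ with $|\rho|=3$. Its absolute value is at most $12$, and it is divisible by $p$ according to (\ref{eq:key}). Hence $c(\lambda)=-24$.

So again only $(2^6)$ and $(3^2,1^6)$ can occur in $\cM_4/\cD_4$. The arguments given for these two partitions in Section~\ref{sec:zero} apply without change.
\end{proof}

\begin{remark}{\rm
Each $F_\lambda$ involves at most nine matrices. So for $p\ge13$ and $m\ge9$, the algebra $R_{3,m}(K)$ is generated by the polarizations of $R_{3,9}(K)$. This is Weyl's polarization theorem for the present action. It was proved in \cite{dmweyl} for $p>1467$, and the range $3<p\le1467$ was left open there. For $p=2,3$ the numbers $\beta_{3,m}$ are unbounded, by \cite{dkz} and the surjection of $R_{3,m+1}(K)$ onto the conjugation invariants of $m$ matrices \cite{d33}. We do not know the degree bound for $p=5$ and $p=7$.}
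\end{remark}

\section{Semi-invariants of larger matrices}\label{sec:larger}

We return to characteristic zero. The generator of degree $12$ has an analogue for each $n\ge3$. As in \cite{makam}, indecomposability will be detected by the Littlewood--Richardson rule. Recall that the multiplicity of $V_\lambda$ in $R^{(k)}_{n,m}$ is that of $[\lambda]$ in $[k^n]\otimes[k^n]\cong[n^k]\otimes[n^k]$. In particular, a constituent has at most $\min\{k^2,n^2\}$ rows.

\begin{theorem}\label{thm:larger}
Let $\mathrm{char}(K)=0$ and $n\ge3$.

{\rm(i)} The invariant $A_1\wedge\cdots\wedge A_{n^2-1}\wedge A_2\adj(A_1)A_2$ is not decomposable. Hence $\beta_{n,m}\ge n^2+n$ for $m\ge n^2-1$.

{\rm(ii)} If $m\ge n^2$, then $\beta_{n,m}\ge6n\lfloor n/5\rfloor$.
\end{theorem}

\begin{proof}
(i) The case $n=3$ is part of Theorem~\ref{thm:zero}, so let $n\ge4$. As before, our invariant is a highest weight vector. Its weight is $\lambda=(n,3,1^{n^2-3})$, which has $n^2-1$ rows. For $2\le a\le n-1$, a constituent of $R^{(a)}\otimes R^{(n+1-a)}$ has at most
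\[
a^2+(n+1-a)^2\le4+(n-1)^2<n^2-1
\]
rows. By Pieri's rule, $V_\lambda$ occurs in $R^{(1)}\otimes R^{(n)}$ only if $[3,1^{n^2-3}]$ occurs in $[n^n]\otimes[n^n]$. As $(n^n)$ is self-conjugate, $[n^2-2,1^2]$ would then occur as well. This module is a summand of the module induced from $1\times\sgn$ of $S_{n^2-2}\times S_2$. But the restriction of $[n^n]$ to that subgroup consists of two constituents, which are non-isomorphic already over $S_{n^2-2}$. So its tensor square does not contain $1\times\sgn$, a contradiction.

(ii) We first show that for $k\ne n$, the module $R^{(k)}_{n,n^2}$ has a constituent with at most two columns if and only if $|k-n|$ divides $n$. Such a constituent exists exactly when $[k^n]\otimes[n^k]$ has one with at most two rows. By Frobenius reciprocity, this means that for some $j$ the restrictions of $[k^n]$ and $[n^k]$ to $S_j\times S_{kn-j}$ have a common constituent $[\xi]\otimes[\eta]$. Equivalently, $\xi$ and $\eta$ are complementary in both rectangles.

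The condition and the claimed criterion are symmetric in $k$ and $n$, so let $k=n+\delta$ with $\delta>0$. Then $\xi$ and $\eta$ have at most $n$ rows, and
\[
\xi_i+\eta_{n+1-i}=k\quad(i\le n),\qquad\xi_i+\eta_{k+1-i}=n\quad(i\le k).
\]
These equations give $\xi_i=n$ for $i\le\delta$, and $\xi_{i+\delta}=\xi_i-\delta$ for $i\le n$. So $\xi_i=n-\delta\lfloor(i-1)/\delta\rfloor$ for $i\le k$, and $\xi_{n+1}=0$ forces $\delta\mid n$. Conversely, if $\delta\mid n$, then this $\xi$ and $\eta=\xi$ solve the equations.

Now let $n=5\delta$. Then $R^{(6\delta)}_{n,n^2}$ has a constituent with at most two columns. If it were decomposable, then $R^{(a)}$ and $R^{(6\delta-a)}$ would both have such constituents for some $0<a\le3\delta$. The divisibility condition for $a$ gives $a=5\delta/2$. But then $n-(6\delta-a)=3\delta/2$, which does not divide $n$. So there is a generator of degree $6\delta n$.

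For general $n\ge5$ put $\delta=\lfloor n/5\rfloor$ and $n_0=5\delta$, and suppose that $n>n_0$. Restrict the invariants to the tuples
\[
(A_1\oplus0,\ldots,A_{m-1}\oplus0,\ 0\oplus I),\qquad A_i\in M_{n_0}(K).
\]
This defines an algebra homomorphism $R_{n,m}(K)\to R_{n_0,m-1}(K)$, and by (\ref{eq:span}) it maps $R^{(k)}_{n,m}$ onto $R^{(k)}_{n_0,m-1}$ for all $k$. Since $m-1\ge n_0^2$, the target needs a generator with $k=6\delta$. Hence so does $R_{n,m}(K)$.
\end{proof}

\begin{remark}{\rm
The bound in (i) is exact for $n=3$, by Theorem~\ref{thm:zero}. By (ii) it is not exact for large $n$. For $n\ge4$ we have no improvement of the upper bound $n^6$ of \cite{dm}, and we do not know whether $\beta_{n,n^2}$ grows quadratically.}
\end{remark}

\end{document}
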